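\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\providecommand{\C}[1]{\mathcal{#1}}
\providecommand{\D}[1]{\mathbb{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capp}{{\rm cap}}
\newcommand{\dv}{{\rm div}}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\dist}{{\rm dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Uniqueness of stable Ginzburg-Landau persistent currents and the
critical winding number of a multiply-connected domain.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a smooth bounded domain in ${\D R}^n$. We consider stable
critical points of the Ginzburg-Landau energy $E_\kappa$ in $A$, either
with free boundary values or with $|u|=1$ on $\partial A$, and call them
vortexless if $|u|\geq 1/2$.

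For large $\kappa$, such critical points (persistent currents) are known
to exist in any fixed homotopy class. The known uniqueness theorems
concern minimizers or solutions of small energy.

Here we prove uniqueness with {\em no assumption on the energy}. For every
$A$, $n$ and $\kappa$, a solution whose velocity nowhere exceeds the
speed of sound is the {\em only} stable vortexless solution in its
homotopy class. For planar domains and large $\kappa$ we then treat
degrees $d$ of arbitrary size. There is exactly one stable vortexless
solution when $d/\kappa$ is the circulation of a strictly subsonic
potential flow in $A$, and there is none when $d/\kappa$ stays away from
the circulations of subsonic and sonic flows. In a circular annulus of
inner radius $R_0$ the critical degree is $(1+o(1))\kappa R_0/\sqrt3$.
\end{abstract}

\section{Introduction}
This paper is concerned with the states that carry a persistent current
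in a superconductor with holes. Berlyand, Golovaty and Rybalko \cite{BGR}
showed that in a domain of small capacity these states cannot be obtained
as global minimizers with prescribed degrees. We show that they are
nevertheless determined by their degrees, and that stability is enough to
single them out. The range of the degrees that occur is governed by the
maximal speed of a compressible flow in the domain.

\subsection{Mathematical formulation and physical model}
Let $A\subset{\D R}^n$ be a smooth bounded connected domain, and let
\[
E_\kappa[u]=\frac12\int_A|\nabla u|^2dx+\frac{\kappa^2}{4}\int_A(|u|^2-1)^2dx .
\]
By a {\em solution} we mean a map $u\in C^\infty(\bar A;{\D C})$ satisfying
\begin{equation}\label{GL}
-\Delta u+\kappa^2(|u|^2-1)u=0\quad\text{in }A
\end{equation}
and one of the boundary conditions
\[
{\rm(N)}\quad \frac{\partial u}{\partial\nu}=0,\qquad\qquad
{\rm(S)}\quad |u|=1,\quad u\times\frac{\partial u}{\partial\nu}=0 .
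\]
The Neumann condition (N) corresponds to critical points of $E_\kappa$ in
$H^1(A)$. The semi-stiff condition (S) corresponds to critical points
among maps of modulus one on $\partial A$, as in the problem with
prescribed degrees. One of the two conditions is fixed throughout, and
our results hold for both. Solutions that differ by a constant factor of
modulus one are identified.

A solution $u$ without zeros in $\bar A$ is {\em stable} if
\begin{equation}\label{stable}
\frac{d^2}{d\tau^2}\Big|_{\tau=0}E_\kappa\left[ue^{\tau(\alpha+i\beta)}\right]\geq0
\end{equation}
for all real $\alpha,\beta\in C^\infty(\bar A)$, where $\alpha=0$ on
$\partial A$ in case (S). Local minimizers without zeros are stable. We
call $u$ {\em vortexless} if $|u|\geq1/2$ in $A$. Two maps without zeros
are {\em homotopic} if their quotient has a single-valued phase. If
$A\subset{\D R}^2$ has holes $\omega_1,\dots,\omega_m$, the homotopy class
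of $u$ is given by its {\em degree} $d\in{\D Z}^m$, where
$d_i={\rm deg}(u/|u|,\partial\omega_i)$.

If $U=fe^{i\theta}$, then $f^2$ is the density of the superconducting
electrons and $\nabla\theta$ is their velocity. In the same units the
speed of sound is $\kappa f/\sqrt2$. We say that a solution $U$ without
zeros is {\em subsonic} if
\begin{equation}\label{subsonic}
2|\nabla\theta|^2\leq\kappa^2f^2\quad\text{in }A .
\end{equation}
For the plane wave $\sqrt{1-|k|^2}\,e^{i\kappa k\cdot x}$ this condition
reads $|k|\leq1/\sqrt3$. It is the classical depairing threshold
\cite{LA}, beyond which the plane wave is unstable.

When $\nabla\theta=\kappa q$ and $\kappa\to\infty$, equation (\ref{GL})
formally gives $f^2=1-|q|^2$ and $\dv\,j(q)=0$, where
\[
j(q)=(1-|q|^2)q .
\]
For a planar domain we fix points $x_i\in\omega_i$. A {\em flow with
circulation} $\delta\in{\D R}^m$ is a bounded vector field $q$ such that
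\begin{equation}\label{flow}
q-\sum_{i=1}^m\delta_i\nabla\arg(x-x_i)\in\nabla H^1(A),\qquad
\int_Aj(q)\cdot\nabla\psi\,dx=0\quad\forall\psi\in H^1(A).
\end{equation}
Let $\C S$ be the set of those $\delta$ for which there is a flow with
$\|q\|_{L^\infty}<1/\sqrt3$. Let $\C S'$ be defined in the same way by
the condition $\|q\|_{L^\infty}\leq1/\sqrt3$.

\subsection{Existing results}
Under condition (N), local minimizers exist in every fixed homotopy class
once $\kappa$ is large. This goes back to Jimbo, Morita and Zhai
\cite{JMZ} and to Rubinstein and Sternberg \cite{RS}. Under condition (S)
one may look for global minimizers instead, and the outcome depends on the
$H^1$-capacity of the domain.

\begin{thm}[\cite{BM}, \cite{BGR}]\label{old}
Let $A\subset{\D R}^2$ be an annular domain, and let $\C J$ be the class
of maps in $H^1(A)$ of modulus one and degree one on both components of
$\partial A$. If $\capp(A)\geq\pi$, then $E_\kappa$ has a minimizer in
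$\C J$ for every $\kappa$. If $\capp(A)<\pi$, then it has no minimizer
for large $\kappa$.
\end{thm}

Local minimizers under condition (S) were constructed for fixed degrees
and large $\kappa$ by Berlyand and Rybalko \cite{BR} and by Dos Santos
\cite{DS}. Some of them have zeros near the boundary.

Uniqueness of vortexless solutions has been studied under assumptions on
the energy. For minimizers with prescribed degrees it was proved in narrow
circular annuli by Golovaty and Berlyand \cite{GB}, for
$\capp(A)\geq\pi$ and large $\kappa$ by Berlyand and Mironescu \cite{BM},
and for small energy by Farina and Mironescu \cite{FM}. See \cite{YZ} for
Dirichlet data. For the functional with magnetic field, Serfaty \cite{Se}
and Rom\'an \cite{Ro} proved uniqueness of stable vortexless solutions
that obey an energy bound. In these works the energy serves to place the
solutions in a region where the functional is convex in suitable
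variables.

The reduced equation $\dv\,j(q)=0$ and the threshold $1/\sqrt3$ appear in
the work of Almog, Berlyand, Golovaty and Shafrir \cite{ABGS} on strong
applied currents. The same threshold governs the Meissner solutions of
Bonnet, Chapman and Monneau \cite{BCM}. These papers construct solutions
near a subsonic flow, and our existence proof follows their general
scheme. Finally, Liu and Zhao \cite{LZ} have recently classified the
stable solutions of (\ref{GL}) in ${\D R}^2$ with $|u|\to1$ at infinity.
This condition excludes a background current.

\subsection{Main result and outline of the proof}
Our main theorem involves no small parameter.

\begin{thm}\label{mainth}
Let $n\geq1$ and $\kappa>0$, and let $U$ be a subsonic solution. Then $U$
is stable. If $u$ is a stable solution that is homotopic to $U$ and
satisfies $|u|\geq|U|/2$, then $u=e^{i\gamma}U$ for a constant $\gamma$.
In particular, $U$ is the only stable vortexless solution in its homotopy
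class.
\end{thm}

Nothing is assumed about the energy or the velocity of $u$, so $u$ need
not lie in the region of convexity. Stability is essential: a long
one-dimensional ring with a nearly critical current carries the unstable
solutions of Langer and Ambegaokar \cite{LA}, which are homotopic to the
uniform current and have almost the same modulus.

In the plane we obtain the following description of persistent currents.

\begin{thm}\label{classth}
Let $A\subset{\D R}^2$ have $m\geq1$ holes. The set $\C S$ is an open
neighborhood of the origin, and the following assertions hold.
\begin{itemize}
\item[(i)] Let $K\subset\C S$ be compact. If $\kappa>\kappa_0(A,K)$, then
for every $d\in{\D Z}^m\cap\kappa K$ there is exactly one stable
vortexless solution of degree $d$.
\item[(ii)] Let $\eta>0$. If $\kappa>\kappa_0(A,\eta)$ and
$\dist(d/\kappa,\C S')\geq\eta$, then there is no stable vortexless
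solution of degree $d$.
\item[(iii)] There is $c=c(A)>0$ such that, if $\kappa>\kappa_0(A)$ and
$|d|\leq c\kappa$, then there is exactly one stable solution of degree $d$
without zeros.
\end{itemize}
\end{thm}

By (iii), for large $\kappa$ the class $\C J$ of Theorem \ref{old}
contains exactly one stable solution without zeros, whatever the capacity
of $A$. For a circular annulus the threshold is explicit.

\begin{cor}\label{circ}
Let $A=\{x\in{\D R}^2:R_0<|x|<R_1\}$. For every $\kappa>0$ and every
integer $d$ with $|d|\leq\kappa R_0/\sqrt3$ there is exactly one stable
vortexless solution of degree $d$, and it has the form
$f(|x|)e^{id\arg x}$. If $\eta>0$ and $\kappa$ is large, there is no
stable vortexless solution with $|d|\geq(1+\eta)\kappa R_0/\sqrt3$.
\end{cor}

\begin{rem}
{\rm For a general domain, Theorem \ref{classth} does not decide the
circulations in $\C S'\setminus\C S$, for which the maximal speed of the
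flow is exactly sonic. In a circular annulus there are only two of them.
We also do not know whether the condition $|u|\geq1/2$ can be weakened to
$|u|>0$ in (i) and (ii).}
\end{rem}

To prove Theorem \ref{mainth} we write $u=U\rho e^{i\psi}$ and test the
stability of $u$ with two variations built from $\rho$, $\cos\psi$ and
$\sin\psi$. Their prototypes are the infinitesimal M\"obius transformations
of the unit disk applied to $u/U$. In Section \ref{secunique} we combine
the sum of the two second variations with two integral identities. For a
suitable polynomial choice of the variations the resulting integrand has a
sign at every point, up to and including the speed of sound. Summing
second variations along vector fields of the target is a classical device
for harmonic maps. Liu and Zhao \cite{LZ} used it, with other fields and
identities, to reduce their problem to a pointwise inequality. A version of
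Theorem \ref{mainth} with magnetic field is given in Section \ref{secmag}.

Theorem \ref{classth} is proved in Section \ref{secclass}. For (i) it
remains to construct one subsonic solution. For (ii) we apply the same
pointwise inequality locally, taking for $U$ all subsonic plane waves.
For (iii) we control the phase of $u$ across the set where $|u|$ is small.

\section{Preliminary results}\label{prelims}
Every solution satisfies $|u|\leq1$ by the maximum principle. We need the
following standard interior estimates.

\begin{prop}{\rm(see \cite{Mo})}\label{interior}
There is an absolute constant $C$ such that every solution of
{\rm(\ref{GL})} with $|u|\leq1$ in a disk of center $x$ and radius
$1/(2\kappa)$ satisfies $|D^lu(x)|\leq(C\kappa)^l\,l!$ for all $l\geq1$.
\end{prop}

\begin{prop}\label{flows}
For each $\delta\in\C S'$ there is only one flow $q_\delta$ with
$|q_\delta|\leq1/\sqrt3$. The set $\C S$ is open and contains $0$. The map
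$\delta\mapsto q_\delta$ is continuous from $\C S$ to $C^l(\bar A)$ for
every $l$.
\end{prop}

\begin{proof}
The field $j$ is the gradient of $|q|^2/2-|q|^4/4$. This function is
strictly convex for $|q|\leq1/\sqrt3$, which gives uniqueness. Clearly
$q_0=0$. Given $\delta_0\in\C S$, choose $s$ with
$\|q_{\delta_0}\|_{L^\infty}<s<1/\sqrt3$. Modify the function for $|q|>s$
so that it is smooth and radial, with Hessian bounded above and below by
positive constants. The modified problem (\ref{flow}) has a unique solution
for every $\delta$, and this solution is continuous in $\delta$ with values
in $L^2$. By the $C^{1,\gamma}$ estimate for the conormal problem \cite{Li}
and Schauder theory, it is bounded in every $C^l(\bar A)$, locally
uniformly in $\delta$. Hence it is continuous with values in $C^l(\bar A)$.
For $\delta$ near $\delta_0$ its modulus is less than $s$, so it solves the
original problem.
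\end{proof}

For a solution $u=|u|e^{i\varphi}$ without zeros, (\ref{GL}) and the
boundary condition give
\begin{equation}\label{polar}
\Delta|u|=|u|\left(|\nabla\varphi|^2+\kappa^2(|u|^2-1)\right),\qquad
\int_A|u|^2\nabla\varphi\cdot\nabla\beta\,dx=0\quad\forall\beta\in H^1(A).
\end{equation}
Subtract from the left-hand side of (\ref{stable}) the first variation of
$E_\kappa$ in the direction $2\alpha^2u$, which is zero. This shows that
the left-hand side of (\ref{stable}) equals
\begin{equation}\label{Q}
Q_u[\alpha,\beta]=\int_A|u|^2\left(|\nabla\alpha|^2+|\nabla\beta|^2
+4\alpha\nabla\varphi\cdot\nabla\beta+2\kappa^2|u|^2\alpha^2\right)dx .
\end{equation}
If $\zeta=u(\alpha+i\beta)$ has compact support, the same quantity is the
usual second variation
\begin{equation}\label{Qcart}
\int_A\left(|\nabla\zeta|^2+\kappa^2(|u|^2-1)|\zeta|^2
+2\kappa^2({\rm Re}\,\bar u\zeta)^2\right)dx .
\end{equation}

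\begin{prop}\label{subprop}
A subsonic solution $U=fe^{i\theta}$ is stable, and $2/3\leq f^2\leq1$.
\end{prop}

\begin{proof}
By (\ref{subsonic}),
$4|\alpha\nabla\theta\cdot\nabla\beta|\leq|\nabla\beta|^2+2\kappa^2f^2\alpha^2$,
so $Q_U\geq0$. By (\ref{polar}) and (\ref{subsonic}),
$\Delta f\leq\kappa^2f(3f^2/2-1)$. Multiplying by $(\sqrt{2/3}-f)_+$ and
integrating by parts, we find that this function vanishes.
\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{secunique}
Let $U=fe^{i\theta}$ and $u$ be homotopic solutions without zeros. As in
\cite{LM}, we work with their quotient. Write
\begin{equation}\label{notation}
w=\frac uU=\rho e^{i\psi},\qquad v=\nabla\theta,\qquad p=\nabla\psi,
\qquad z=\rho^2-1 .
\end{equation}
The function $\psi$ is single-valued. On $\partial A$ we have
$\partial\rho/\partial\nu=0$ in case (N) and $\rho=1$ in case (S).

\subsection{An inequality for the quotient of two solutions}
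The first equation in (\ref{polar}), written for $u$ and for $U$, yields
\begin{equation}\label{rhoeq}
\dv(f^2\nabla\rho)=f^2\rho\left(|p|^2+2v\cdot p+\kappa^2f^2z\right).
\end{equation}
Let $\Phi$ be a smooth function of $\rho$ with $\Phi(1)=0$. Multiplying
(\ref{rhoeq}) by $\Phi/\rho$, we get
\begin{equation}\label{id1}
\int_Af^2\left(\frac{\rho\Phi'-\Phi}{\rho^2}|\nabla\rho|^2
+\Phi\left(|p|^2+2v\cdot p+\kappa^2f^2z\right)\right)dx=0 .
\end{equation}
The second equation in (\ref{polar}) with $\beta=\psi$ gives
\begin{equation}\label{id0}
\int_Af^2\rho^2(v+p)\cdot p\,dx=0,\qquad\int_Af^2v\cdot p\,dx=0,
\end{equation}
and therefore
\begin{equation}\label{id2}
\int_Af^2\left(\rho^2|p|^2+z\,v\cdot p\right)dx=0 .
\end{equation}

\begin{prop}\label{general}
Suppose that $u$ is stable. Let $a,b,\Phi$ be smooth functions of $\rho$
with $a(1)=\Phi(1)=0$, and set
\[
G=\rho^{-2}\left(\rho\Phi'-\Phi-(\rho a'-a)^2-(\rho b'-b)^2\right).
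\]
Then
\begin{multline}\label{ineq}
\int_Af^2\Big(G|\nabla\rho|^2+(\Phi-a^2-b^2-4ab)|p|^2\\
+2(\Phi-2ab)\,v\cdot p+\kappa^2f^2(\Phi z-2\rho^2a^2)\Big)dx\leq0 .
\end{multline}
\end{prop}

\begin{proof}
The pairs
\begin{equation}\label{tests}
(\alpha_1,\beta_1)=\frac1\rho(a\cos\psi,\ b\sin\psi),\qquad
(\alpha_2,\beta_2)=\frac1\rho(a\sin\psi,\ -b\cos\psi)
\end{equation}
are admissible in (\ref{stable}), because $a(1)=0$. We have
\[
\sum_{l=1}^2\left(|\nabla\alpha_l|^2+|\nabla\beta_l|^2\right)
=\Big|\nabla\frac a\rho\Big|^2+\Big|\nabla\frac b\rho\Big|^2
+\frac{a^2+b^2}{\rho^2}|p|^2,\qquad
\sum_{l=1}^2\alpha_l\nabla\beta_l=\frac{ab}{\rho^2}\,p .
\]
Since $|u|=f\rho$ and $\nabla\varphi=v+p$, formula (\ref{Q}) gives
\begin{multline*}
0\leq\sum_{l=1}^2Q_u[\alpha_l,\beta_l]=\int_Af^2\Big(
\frac{(\rho a'-a)^2+(\rho b'-b)^2}{\rho^2}|\nabla\rho|^2\\
+(a^2+b^2+4ab)|p|^2+4ab\,v\cdot p+2\kappa^2f^2\rho^2a^2\Big)dx .
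\end{multline*}
Subtracting this from (\ref{id1}), we obtain (\ref{ineq}).
\end{proof}

\subsection{Proof of Theorem \ref{mainth} continued: the choice of variations}
Put $t=1-\rho$ and take
\begin{equation}\label{choice}
a=-t-\frac{t^2}2,\qquad b=1-\frac{t^2}2,\qquad
\Phi=-2t-\frac{2t^3}3+\frac{t^4}6 .
\end{equation}
Define
\begin{equation}\label{DYN}
D=\Phi-a^2-b^2-4ab+2\rho^2,\quad Y=\Phi-2ab+z,\quad N=2\Phi z-4\rho^2a^2 .
\end{equation}
It is verified in the Appendix that, for $1/2\leq\rho\leq2$,
\begin{equation}\label{algebra}
G=0,\qquad D\geq\frac15,\qquad|Y|\leq C|t|,\qquad DN-Y^2\geq\frac{t^4}3 .
\end{equation}
Adding twice (\ref{id2}) to (\ref{ineq}), we obtain
\begin{equation}\label{Hint}
\int_Af^2\C H\,dx\leq0,\qquad\text{where}\quad
\C H:=D|p|^2+2Y\,v\cdot p+\frac{\kappa^2f^2}2N .
\end{equation}

Now let $U$ be subsonic and $|u|\geq|U|/2$. By Proposition \ref{subprop},
$U$ is stable and $1/2\leq\rho\leq\sqrt{3/2}$. Completing the square and
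using (\ref{subsonic}) and (\ref{algebra}), we find that
\begin{equation}\label{Hlow}
\C H=D\Big|p+\frac YDv\Big|^2+\frac{\kappa^2f^2}2N-\frac{Y^2}D|v|^2
\geq D\Big|p+\frac YDv\Big|^2+\frac{\kappa^2f^2t^4}{6D}.
\end{equation}
By (\ref{Hint}) and (\ref{Hlow}), $t\equiv0$. Then $Y\equiv0$, and hence
$p\equiv0$. Thus $u/U$ is a constant of modulus one. Finally, a vortexless
solution satisfies $|u|\geq|U|/2$ because $|U|\leq1$. Theorem \ref{mainth}
is proved.

\subsection{The functional with magnetic field}\label{secmag}
Let $n=2$ or $3$, let $H_{\rm ex}$ be any applied field, and consider
\[
\frac12\int_A|\nabla u-i{\bf a}u|^2dx+\frac{\kappa^2}4\int_A(|u|^2-1)^2dx
+\frac12\int_{{\D R}^n}|\curl{\bf a}-H_{\rm ex}|^2dx .
\]
We consider pairs $(u,{\bf a})$ of finite energy, where $u\in C^1(\bar A)$
has no zeros and ${\bf a}\in H^1_{\rm loc}({\D R}^n)$. Criticality and
stability refer to the paths
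$(ue^{\tau(\alpha+i\beta)},{\bf a}+\tau{\bf b})$ with
$\alpha,\beta\in C^1(\bar A)$, ${\bf b}\in H^1_{\rm loc}$ and
$\curl{\bf b}\in L^2$. In case (S) we again require $|u|=1$ and $\alpha=0$
on $\partial A$. The variations (\ref{tests}) are not gauge invariant. A
simpler variation gives uniqueness without an energy bound, at the price of
a larger constant than $1/2$.

\begin{prop}\label{magnetic}
Let $(U,{\bf a}_*)$ be a critical point, with $U=fe^{i\theta}$ and
$2|\nabla\theta-{\bf a}_*|^2\leq\kappa^2f^2$ in $A$. Every stable critical
point $(u,{\bf a})$ such that $u$ is homotopic to $U$ and
$|u|\geq\frac45|U|$ is gauge equivalent to $(U,{\bf a}_*)$.
\end{prop}

\begin{proof}
Set ${\bf b}={\bf a}-{\bf a}_*$, and in (\ref{notation}) now take
$v=\nabla\theta-{\bf a}_*$ and $p=\nabla\psi-{\bf b}$. Equation
(\ref{rhoeq}) holds weakly, and (\ref{id1}) is unchanged. The left-hand side
of (\ref{id2}) acquires the term $\int|\curl{\bf b}|^2$. So does (\ref{Q}),
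in which $\nabla\varphi$ and $\nabla\beta$ are replaced by
$\nabla\varphi-{\bf a}$ and $\nabla\beta-{\bf b}$.

Take $\alpha=z/(2\rho^2)$, $\beta=\psi$ and $\Phi=z$. Add twice (\ref{id2})
to (\ref{id1}) and subtract the second variation. The result is
\[
\int_Af^2\Big((1+\rho^{-2}-\rho^{-4})|\nabla\rho|^2+|p+zv|^2
+\Big(\frac{\kappa^2f^2}2-|v|^2\Big)z^2\Big)dx
+\int_{{\D R}^n}|\curl{\bf b}|^2dx\leq0 .
\]
The first coefficient is positive for $\rho\geq4/5$. Hence $z$ is constant,
$p=-zv$ and $\curl{\bf b}=0$. If $z\neq0$, then also $2|v|^2=\kappa^2f^2$,
and (\ref{rhoeq}) reduces to $z^2|v|^2=0$, which is impossible. Thus
$\rho=1$, and ${\bf b}$ is the gradient of a function on ${\D R}^n$ that
coincides with $\psi$ in $A$.
\end{proof}

\section{Proof of Theorem \ref{classth}}\label{secclass}
In this section $n=2$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The
assertion about $\C S$ is contained in Proposition \ref{flows}.

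\subsection{Existence of a subsonic solution}
Part (i) follows from Theorem \ref{mainth} and the next proposition.

\begin{prop}\label{exist}
Let $K\subset\C S$ be compact. For large $\kappa$ and every
$d\in{\D Z}^m\cap\kappa K$ there is a subsonic solution $fe^{i\theta}$ of
degree $d$. Moreover,
$\|\kappa^{-1}\nabla\theta-q_{d/\kappa}\|_{L^\infty}\to0$ as
$\kappa\to\infty$, uniformly in $d$.
\end{prop}

\begin{proof}
Put $\eps=1/\kappa$, $q=q_{d/\kappa}$ and
$\|\phi\|_\eps^2=\int_A(\eps^2|\nabla\phi|^2+\phi^2)dx$. By Proposition
\ref{flows}, all constants below depend only on $A$ and $K$.

{\em Step 1. An approximate solution.} We construct $f_0$ and
$V_0=q+\eps\nabla\phi_1$ with the following properties. The function
$\phi_1$ is bounded in every $C^l(\bar A)$. The function $f_0$ satisfies
$\sqrt{1-|V_0|^2}\leq f_0\leq C$ and $\eps|\nabla f_0|\leq C$, and $f_0=1$
on $\partial A$ in case (S). Finally, the residuals
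\[
\C R_1[\phi]=\int_A\left(\eps^2\nabla f_0\cdot\nabla\phi
+f_0(|V_0|^2+f_0^2-1)\phi\right)dx,\quad
\C R_2[\psi]=\int_Af_0^2V_0\cdot\nabla\psi\,dx
\]
satisfy
\begin{equation}\label{resid}
|\C R_1[\phi]|\leq C\eps^{3/2}\|\phi\|_\eps,\qquad
|\C R_2[\psi]|\leq C\eps^{3/2}\|\nabla\psi\|_{L^2}
\end{equation}
for all $\phi,\psi\in H^1(A)$, where $\phi=0$ on $\partial A$ in case (S).

In case (N) take $\phi_1=0$ and $f_0=\sqrt{1-|q|^2}$. Then $\C R_2=0$. The
bound on $\C R_1$ follows from integration by parts and the trace
inequality $\|\phi\|_{L^2(\partial A)}\leq C\eps^{-1/2}\|\phi\|_\eps$.

In case (S) a boundary layer is needed. For $\sqrt{2/3}\leq\mu\leq1$ let
\[
h(\mu,\xi)=\mu\,\frac{1+\mu+(1-\mu)e^{-\sqrt2\mu\xi}}
{1+\mu-(1-\mu)e^{-\sqrt2\mu\xi}},\qquad
M(\mu,\xi)=\int_\xi^\infty\left(h(\mu,s)^2-\mu^2\right)ds .
\]
Then $h_{\xi\xi}=h(h^2-\mu^2)$, $h(\mu,0)=1$ and $h\geq\mu$. Since
$\sqrt2\mu>1$, the function $h-\mu$ and its derivatives are $O(e^{-\xi})$,
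even after multiplication by a power of $\xi$.

Let $r=\dist(x,\partial A)$, and let $y=y(x)$ be the nearest point of
$\partial A$. Fix a smooth cutoff $0\leq\chi(r)\leq1$ that equals $1$ near
$r=0$ and is supported in a tubular neighborhood of $\partial A$. On
$\partial A$ we have $q=q_T T$, where $T$ is the positively oriented unit
tangent. Put $\mu_0=\sqrt{1-q_T^2}$. Let $\phi_1$ be the solution with zero
mean of the uniformly elliptic conormal problem
\begin{equation}\label{corrector}
\int_Aj'(q)\nabla\phi_1\cdot\nabla\psi\,dx
=-\int_{\partial A}M(\mu_0,0)\,q_T\frac{\partial\psi}{\partial T}\,d\sigma
\qquad\forall\psi\in C^\infty(\bar A),
\end{equation}
where $j'$ is the Jacobian matrix of $j$. It exists because the right-hand
side vanishes on constants. Set
\[
F=\sqrt{1-|V_0|^2},\qquad
f_0(x)=F(x)+\chi(r)\big(h(F(y),r/\eps)-F(y)\big).
\]
Since $F(x)=F(y)+O(r)$, the equation for $h$ gives
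\[
-\eps^2\Delta f_0+f_0(f_0^2-F^2)=O(\eps^2+\eps e^{-r/\eps}).
\]
The right-hand side is $O(\eps^{3/2})$ in $L^2(A)$, which proves the bound
on $\C R_1$. Next, $f_0^2V_0=j(V_0)+(f_0^2-F^2)V_0$. Therefore, with
$g=\eps\chi(r)q_T(y)M(\mu_0(y),r/\eps)$,
\[
f_0^2V_0=j(q)+\eps j'(q)\nabla\phi_1+\nabla^\perp g
+O(\eps^2+\eps e^{-r/\eps}).
\]
We have $\int_A\nabla^\perp g\cdot\nabla\psi\,dx
=\int_{\partial A}g\,\partial\psi/\partial T\,d\sigma$. Hence (\ref{flow})
and (\ref{corrector}) give the bound on $\C R_2$.

{\em Step 2. A modified minimization problem.} Choose $\eta>0$ such that
$|V_0|^2\leq1/3-2\eta$ for small $\eps$. Then $f_0^2\geq2/3+2\eta$. Let
$\lambda$ be a smooth nondecreasing function with
$\lambda(s)\geq\max\{s,2/3\}$ for all $s$ and $\lambda(s)=s$ for
$s\geq2/3+\eta$. We minimize
\[
\C G[f,V]=\int_A\Big(\eps^2|\nabla f|^2+\lambda(f^2)|V|^2
+\frac12(1-f^2)^2\Big)dx
\]
over $V=V_0+\nabla\psi$ and $f,\psi\in H^1(A)$, with $f=1$ on $\partial A$
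in case (S). The direct method and truncation give a minimizer with
$0\leq f\leq1$.

Put $\rho=f/f_0$ and $Z=f^2-f_0^2$. The properties of $\lambda$ imply
\[
\lambda(f^2)-f_0^2\geq Z,\qquad|\lambda(f^2)-f_0^2|\leq|Z| .
\]
Also, $|\nabla f|^2-|\nabla f_0|^2
=f_0^2|\nabla\rho|^2+\nabla f_0\cdot\nabla(Z/f_0)$. Consequently,
\begin{multline*}
0\geq\C G[f,V]-\C G[f_0,V_0]\geq\C R_1[Z/f_0]+2\C R_2[\psi]\\
+\int_A\Big(\eps^2f_0^2|\nabla\rho|^2+\frac23|\nabla\psi|^2
-2|V_0||Z||\nabla\psi|+\frac12Z^2\Big)dx .
\end{multline*}
The quadratic form in the last integral is positive definite because
$|V_0|^2\leq1/3-2\eta$. Moreover,
$\|Z/f_0\|_\eps\leq C(\|\eps\nabla\rho\|_{L^2}+\|Z\|_{L^2})$. By
(\ref{resid}),
\begin{equation}\label{close}
\int_A\left((f-f_0)^2+|V-V_0|^2\right)dx\leq C\eps^3 .
\end{equation}

{\em Step 3. Removal of the modification.} In the variable $x/\eps$ the
minimizer satisfies
\[
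\curl V=0,\qquad\dv(\lambda(f^2)V)=0,\qquad
\Delta f=f\left(\lambda'(f^2)|V|^2+f^2-1\right).
\]
On the boundary $V\cdot\nu=0$, and either $\partial f/\partial\nu=0$ or
$f=1$. In this variable the integral in (\ref{close}) is $O(\eps)$. In
particular, $V$ is bounded in $L^2$ on disks of unit size.

The following estimates hold uniformly on such disks and up to the boundary.
Since $2/3\leq\lambda(f^2)\leq1$, Meyers' estimate \cite{Me} bounds $V$ in
$L^s$ for some $s>2$; near the boundary it is applied after flattening and
reflection. Thus $f$ is bounded in $W^{2,s/2}$, and hence in a H\"older
space. Schauder estimates then bound $V$ in a H\"older space. The fields
$f_0$ and $V_0$ are uniformly Lipschitz in $x/\eps$, so (\ref{close})
implies that $f-f_0\to0$ and $V-V_0\to0$ uniformly.

For small $\eps$ we therefore have $f^2>2/3+\eta$ and $|V|^2<1/3$, so that
$\lambda(f^2)=f^2$. The field $\kappa V$ has circulations $2\pi d_i$. Hence
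it is the phase gradient of a map $fe^{i\theta}$ of degree $d$. This map is
a solution, smooth by elliptic regularity, and it is subsonic.
\end{proof}

\subsection{Nonexistence beyond the speed of sound}
We prove (ii). Let $u_l=|u_l|e^{i\varphi_l}$ be stable vortexless solutions
with parameters $\kappa_l\to\infty$ and degrees $d^{\,l}$. It suffices to
show that a subsequence of $d^{\,l}/\kappa_l$ converges to a point of
$\C S'$. Put
\[
V_l=\kappa_l^{-1}\nabla\varphi_l,\qquad J_l=|u_l|^2V_l .
\]
By Proposition \ref{interior}, $|V_l|\leq C$ at distance greater than
$1/\kappa_l$ from $\partial A$. Integration over fixed interior curves shows
that $d^{\,l}/\kappa_l$ is bounded. By (\ref{polar}),
\[
\int_AJ_l\cdot V_l\,dx=\sum_{i=1}^m\frac{d^{\,l}_i}{\kappa_l}
\int_AJ_l\cdot\nabla\arg(x-x_i)\,dx,
\]
so $V_l$ is bounded in $L^2(A)$. Passing to a subsequence, we may assume
that $d^{\,l}/\kappa_l\to\delta$ and that $V_l$, $J_l$, $|u_l|^2$ converge
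weakly in $L^2(A)$ to $V$, $J$, $s$. Then $V$ satisfies the first condition
in (\ref{flow}), and $\int_AJ\cdot\nabla\psi\,dx=0$ for all
$\psi\in H^1(A)$. It remains to prove that
\begin{equation}\label{goal}
|V|\leq1/\sqrt3\quad\text{and}\quad J=j(V)\quad\text{a.e. in }A .
\end{equation}

Let $\chi$ be a smooth function supported in a disk compactly contained in
$A$. Testing (\ref{GL}) with $\chi^2u_l$, we get
\[
\int_A\chi^2\frac{|J_l|^2}{|u_l|^2}\,dx
\leq\int_A\chi^2|u_l|^2(1-|u_l|^2)\,dx+O(\kappa_l^{-1}).
\]
The left integrand is convex in $(J_l,|u_l|^2)$ and the right one is
concave. Hence
\begin{equation}\label{Jbound}
|J|^2\leq s^2(1-s)\leq\frac4{27}\quad\text{a.e. in }A .
\end{equation}

Now fix $k\in{\D R}^2$ with $|k|\leq1/\sqrt3$. The plane wave
$U=\sqrt{1-|k|^2}\,e^{i\kappa_lk\cdot x}$ satisfies (\ref{GL}) and
(\ref{subsonic}). In the disk we use the notation (\ref{notation}) for
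$u_l/U$. Then $1/2\leq\rho\leq\sqrt{3/2}$, $p=\kappa_l(V_l-k)$ and
\[
f^2\left(\rho^2|p|^2+z\,v\cdot p\right)
=\kappa_l^2\,(J_l-j(k))\cdot(V_l-k).
\]
Repeat the proof of Proposition \ref{general} with the choice
(\ref{choice}), multiplying the variations (\ref{tests}) by $\chi$ and the
multiplier $\Phi/\rho$ by $\chi^2$. The terms that contain $\nabla\chi$ are
$O(\kappa_l)$, since $|\nabla\rho|+|p|+|v|\leq C\kappa_l$. In place of
(\ref{Hint}) we obtain
\[
\kappa_l^{-2}\int_A\chi^2f^2\C H\,dx
\leq2\int_A\chi^2(J_l-j(k))\cdot(V_l-k)\,dx+O(\kappa_l^{-1}).
\]
Because $V_l$ is bounded in the disk and $|Y|\leq C|t|$, inequality
(\ref{Hlow}) implies
\[
|V_l-k|^4+|J_l-j(k)|^4\leq C\left(|V_l-k|^4+t^4\right)
\leq C\kappa_l^{-2}f^2\C H .
\]
After subtraction of constants, the functions $\varphi_l/\kappa_l$ converge
uniformly in the disk. Since $\dv J_l=0$, integration by parts gives
$\int\chi^2J_l\cdot V_l\to\int\chi^2J\cdot V$. By weak lower semicontinuity,
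and because $\chi$ is arbitrary,
\begin{equation}\label{minty}
|V-k|^4+|J-j(k)|^4\leq C\,(J-j(k))\cdot(V-k)\quad\text{a.e. in }A,
\end{equation}
with $C$ independent of $k$. Using a countable dense set of vectors $k$, we
see that at almost every point (\ref{minty}) holds for all
$|k|\leq1/\sqrt3$.

We conclude as in Minty's monotonicity method. Suppose that $|V|>1/\sqrt3$
at such a point, and take $k=V/(\sqrt3|V|)$. Both $V-k$ and $j(k)$ are
positive multiples of $V$, and $|j(k)|^2=4/27$. By (\ref{Jbound}) the
right-hand side of (\ref{minty}) is nonpositive, while the left-hand side is
positive. Hence $|V|\leq1/\sqrt3$. Taking $k=V$ now gives $J=j(V)$. This
proves (\ref{goal}) and part (ii).

\subsection{Solutions of small modulus}
We prove (iii). Let $0<\eta<1$ be a small number to be fixed later. By
Propositions \ref{flows} and \ref{exist}, there is $c>0$ such that for large
$\kappa$ and $|d|\leq c\kappa$ a subsonic solution $U=fe^{i\theta}$ of degree
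$d$ exists with $|\nabla\theta|\leq\eta\kappa$. Let $u$ be a stable solution
of degree $d$ without zeros.

We rescale so that the equation holds with $\kappa=1$ in the dilated domain
$B=\kappa A$, and we use the notation (\ref{notation}). Thus $|v|\leq\eta$
and $\rho^2\leq3/2$. Put
\[
r=\dist(x,\partial B),\qquad B_1=\{r\geq1\},\qquad
\Sigma=\{x\in B_1:|u(x)|\geq1/2\}.
\]
The constants below do not depend on $\kappa$, $\eta$, $d$ or $u$.

\begin{prop}\label{extension}
For large $\kappa$ there is a locally Lipschitz function $\tilde\psi$ on
$B_1$ such that $|\nabla\tilde\psi|\leq C$ and $\tilde\psi=\psi$ on
$\Sigma$.
\end{prop}

\begin{proof}
Every closed disk of radius $4$ in $B_1$ meets $\Sigma$. Otherwise, let
$\chi$ be the first Dirichlet eigenfunction of the disk, whose eigenvalue is
less than $1/2$. The sum of the second variations (\ref{Qcart}) for
$\zeta=\chi$ and $\zeta=i\chi$ would be
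\[
\int\left(2|\nabla\chi|^2+(4|u|^2-2)\chi^2\right)dx
\leq\int\left(2|\nabla\chi|^2-\chi^2\right)dx<0,
\]
contrary to stability.

The curvature of $\partial B$ is $O(1/\kappa)$. Hence, for large $\kappa$,
any two points $x,y\in B_1$ with $|x-y|\leq1$ lie within distance $10$ of a
point $x_0\in\Sigma$, and the segments joining $x_0$ to $x$ and $y$ lie in
$\{r\geq1/2\}$. Restrict ${\rm Re}(\overline{u(x_0)}\,u)$ to one of these
segments, parametrized by length. By Proposition \ref{interior}, this
function extends holomorphically to a complex neighborhood of fixed width,
with a fixed bound. Its value at $x_0$ is at least $1/4$. By Jensen's
formula it has at most $C$ zeros on the segment. On each interval without
zeros the phase of $u$ changes by at most $\pi$. Since $|\nabla\theta|\leq1$,
it follows that $|\psi(x)-\psi(y)|\leq C$.

Consequently $|\psi(x)-\psi(y)|\leq C(1+\ell(x,y))$ for all $x,y\in B_1$,
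where $\ell$ is the geodesic distance in $B_1$. On the other hand,
$|u|\geq1/4$ and $|\nabla\psi|\leq C$ within a fixed small distance of
$\Sigma$, again by Proposition \ref{interior}. Hence the restriction of
$\psi$ to $\Sigma$ is Lipschitz with respect to $\ell$, with a fixed
constant. Let $\tilde\psi$ be its McShane extension to $B_1$.
\end{proof}

Set $X=\int_Bf^2\rho^2|p|^2dx$. We apply Proposition \ref{general} with
\[
a=\frac{\rho^2-1}2,\qquad b=\frac{\rho^2+1}2,\qquad\Phi=\frac{\rho^4-1}2,
\]
which correspond to the M\"obius variations of $w$. Here $G=\rho^2$ and
$\Phi=2ab$, and (\ref{ineq}) becomes
\[
\int_Bf^2\Big(\rho^2|\nabla\rho|^2+\frac12f^2z^2\Big)dx
\leq\int_Bf^2\rho^4|p|^2dx\leq\frac32X .
\]
Identity (\ref{id1}) with $\Phi=-\rho^2z$ reads
\[
\int_Bf^2|\nabla\rho|^2dx=\int_Bf^2\rho^2\left(3|\nabla\rho|^2
+z\left(|p|^2+2v\cdot p+f^2z\right)\right)dx .
\]
Together these give
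\begin{equation}\label{allX}
\int_B\left(|\nabla w|^2+z^2\right)dx\leq CX .
\end{equation}

The field $f^2v$ is divergence-free and tangent to $\partial B$. So
$f^2v=\nabla^\perp g$ for a function $g$ that is constant on each component
of $\partial B$, and $|\nabla g|\leq\eta$. Near each component subtract the
corresponding constant from $g$, and multiply by a cutoff in $r$ that equals
$1$ for $r\leq2$ and $0$ for $r\geq3$. This defines a function $g_1$ that
vanishes on $\partial B$ and satisfies $|g_1|+|\nabla g_1|\leq C\eta$. The
field $I=\nabla^\perp(g-g_1)$ is divergence-free, vanishes for $r\leq2$, and
satisfies $|I|\leq C\eta$. By the first identity in (\ref{id0}),
\begin{equation}\label{split}
-X=\int_B\rho^2p\cdot\nabla^\perp g_1\,dx+\int_B\rho^2p\cdot I\,dx .
\end{equation}

We have $\rho^2p=w\times\nabla w$, and
$|\curl(w\times\nabla w)|\leq|\nabla w|^2$. Integrating by parts and using
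(\ref{allX}), we bound the absolute value of the first integral in
(\ref{split}) by $C\eta X$. Since $\int I\cdot\nabla\tilde\psi\,dx=0$, the
second integral equals
\[
\int_{B_1}(\rho^2p-\nabla\tilde\psi)\cdot I\,dx .
\]
Almost everywhere on $\Sigma$ we have $\nabla\tilde\psi=p$ and
$\rho\geq1/2$, so
\[
|\rho^2p-\nabla\tilde\psi|=|z||p|\leq z^2+\rho^2|p|^2 .
\]
On $B_1\setminus\Sigma$ we have $\rho^2\leq3/8$, and $\rho^2|p|\leq C$ by
Proposition \ref{interior}. Thus $|\rho^2p-\nabla\tilde\psi|\leq Cz^2$ there.
By (\ref{allX}), the second integral is also at most $C\eta X$ in absolute
value.

We conclude that $X\leq C\eta X$. Fix $\eta<1/C$. Then $X=0$, and
(\ref{allX}) shows that $w$ is a constant of modulus one. This completes the
proof of Theorem \ref{classth}.

\subsection{The circular annulus}
We prove Corollary \ref{circ}. Let $|d|\leq\kappa R_0/\sqrt3$. For either
boundary condition, the constants $\sqrt{2/3}$ and $1$ are a subsolution and
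a supersolution of
\[
\Delta f=f\left(d^2|x|^{-2}+\kappa^2(f^2-1)\right).
\]
Hence there is a radial solution $f$ between them. The map $fe^{id\arg x}$ is
a subsonic solution, and Theorem \ref{mainth} applies.

A bounded curl-free field with circulation $2\pi\delta$ around the hole has
$L^\infty$ norm at least $|\delta|/R_0$. The field $\delta\nabla\arg x$ is a
flow with exactly this norm. Therefore
\[
\C S=\left(-R_0/\sqrt3,\,R_0/\sqrt3\right),\qquad
\C S'=\left[-R_0/\sqrt3,\,R_0/\sqrt3\right],
\]
and the last assertion of the corollary follows from Theorem
\ref{classth}(ii).

\section{Appendix. Computation of $G$, $D$, $Y$ and $N$.}
We verify (\ref{algebra}). Here $\rho=1-t$, $z=-2t+t^2$ and
$-1\leq t\leq1/2$. Primes denote derivatives with respect to $\rho$. From
(\ref{choice}),
\[
a'=1+t,\qquad b'=t,\qquad\Phi'=2+2t^2-\frac23t^3 .
\]
Therefore
\[
\rho a'-a=1+\Big(t-\frac{t^2}2\Big),\qquad
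\rho b'-b=-1+\Big(t-\frac{t^2}2\Big),\qquad
\rho\Phi'-\Phi=2+2\Big(t-\frac{t^2}2\Big)^2,
\]
and $G=0$. Next,
\[
a^2+b^2=1+t^3+\frac{t^4}2,\qquad
ab=-t-\frac{t^2}2+\frac{t^3}2+\frac{t^4}4,
\]
\[
\Phi z=t^2\Big(4-2t+\frac43t^2-t^3+\frac16t^4\Big),\qquad
4\rho^2a^2=t^2\left(4-4t-3t^2+2t^3+t^4\right).
\]
Substituting into (\ref{DYN}), we obtain
\begin{align*}
D&=1-2t+4t^2-\frac{11}3t^3-\frac43t^4,\\
Y&=-t\Big(2-2t+\frac53t^2+\frac13t^3\Big),\\
N&=t^2\Big(4+\frac{17}3t^2-4t^3-\frac23t^4\Big).
\end{align*}
The bound on $Y$ is now clear. Multiplying out gives $DN-Y^2=t^4P(t)/9$,
where
\[
P(t)=99-222t+209t^2-329t^3+39t^4+70t^5+8t^6 .
\]

For $-1\leq t\leq0$ the only negative terms of $D$ and $P$ are $-\frac43t^4$
and $70t^5$. Each is dominated by the corresponding cubic term, so $D\geq1$
and $P\geq99$.

For $0\leq t\leq1/2$ we have $1-2t+4t^2\geq3/4$, and hence
\[
D\geq\frac34-\frac{11}{24}-\frac1{12}=\frac5{24}>\frac15 .
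\]
On the same interval
\[
\frac{dP}{dt}=-(222-418t)-t^2\left(987-156t-350t^2-48t^3\right)<0,
\]
so $P(t)\geq P(1/2)=31/8>3$. This proves (\ref{algebra}).
\end{document}
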